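\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\div{\mathop{\mathrm{div}}\nolimits}
\def\R{\mathbf R}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\PP{\mathcal P_2}
\def\sP{\mathsf P}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\id{\mathrm{id}}
\def\brho{\bar\rho}
\def\bmu{\bar\mu}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp error estimates for the conservative-dissipative\\ approximation schemes of a generalized Kramers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of convergence of the variational schemes that Huang and Duong, Peletier and Zimmer introduced for a generalized Kramers equation. On bounded time intervals, the error in total variation after $n$ steps is at most $C\log(n+1)/n$. The forces need only be Lipschitz, and the initial datum may be any probability measure with finite second moment. In this class of data the bound is optimal, including the logarithm, for every choice of the forces. For data of finite entropy the error against H\"older test functions is of first order, without a logarithm.
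\end{abstract}

\section{Introduction}

\subsection{The Kramers equation}

This paper is concerned with time discretizations of the generalized Kramers equation
\begin{equation}\label{KR}
\partial_t\rho=-\div_q(\rho p)+\div_p\bigl(\rho(\nabla V(q)+\nabla F(p))\bigr)+\Delta_p\rho
\qquad\text{in }\R^{2d}\times\R^+ .
\end{equation}
It governs the law of the position and momentum $Z=(Q,P)$ of a particle that moves according to
\begin{equation}\label{SDE}
dQ=P\,dt,\qquad dP=-\nabla V(Q)\,dt-\nabla F(P)\,dt+\sqrt2\,dW,
\end{equation}
where $V$ is an external potential and $-\nabla F$ a friction force \cite{Kra40}. The mass, the friction coefficient and the thermal energy have been set to one, which is only a choice of units.

The terms containing $p$ and $\nabla V$ form a Hamiltonian flow. The other two form, in the variable $p$, the Wasserstein gradient flow \cite{JKO98} of
\[
\A(\rho):=\int F(p)\rho+S(\rho),\qquad S(\rho):=\int\rho\log\rho .
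\]

\subsection{Four variational schemes}

Huang \cite{Hua00} and Duong, Peletier and Zimmer \cite{DPZ14} combined these two effects into minimization schemes. Let $W[C](\mu,\rho)$ be the optimal-transport cost from $\mu$ to $\rho$ for a cost function $C(q,p;q',p')$. Given a step size $h>0$ and $\rho_0^h=\rho_0$, each scheme defines $\rho_k^h$ as a minimizer over $\rho$. We keep the names used in \cite{DPZ14}.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Scheme 1.} Minimize $\frac1{2h}W[\overline C_h](\rho^h_{k-1},\rho)+\A(\rho)+\frac2h\int V\rho$, where
\[
\overline C_h:=|p'-p|^2+12\Bigl|\frac{q'-q}h-\frac{p'+p}2\Bigr|^2 .
\]
\textbf{Scheme 2a.} Minimize $\frac1{2h}W[\widetilde C_h](\rho^h_{k-1},\rho)+\A(\rho)$, where
\[
\widetilde C_h:=h\inf\Bigl\{\int_0^h|\ddot\xi+\nabla V(\xi)|^2\,dt:\ (\xi,\dot\xi)(0)=(q,p),\ (\xi,\dot\xi)(h)=(q',p')\Bigr\}.
\]
\textbf{Scheme 2b.} Minimize $\frac1{2h}W[\widehat C_h](\rho^h_{k-1},\rho)+\A(\rho)$, where
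\[
\widehat C_h:=|p'-p+h\nabla V(q)|^2+12\Bigl|\frac{q'-q}h-\frac{p'+p}2\Bigr|^2 .
\]
\textbf{Scheme 2c.} Minimize $\frac1{2h}W[C_h]((\sigma_h^{-1})_\sharp\rho^h_{k-1},\rho)+\A(\rho)$, where $\sigma_h(q,p):=(q-hp,\,p+h\nabla V(q))$ and
\[
C_h:=|p'-p|^2+12\Bigl|\frac{q'-q}h-\frac{p'-p}2\Bigr|^2+2(q'-q)\cdot(\nabla V(q')-\nabla V(q)).
\]
\end{minipage}}

\subsection{Earlier work}

The main theorem of \cite{DPZ14} states that Schemes 2a--c converge weakly in $L^1$. It assumes that $V$ is uniformly convex with bounded second and third derivatives, that $F\ge0$ has bounded second derivatives, and that $\rho_0$ has finite entropy and second moment. Convergence of Scheme 1 is due to Huang \cite{Hua00}.

Later work extended such results to other degenerate equations and other schemes \cite{DT18,ADR21a,ADR21b}. In particular, Park \cite{Par24} proved narrow convergence of a coordinate-wise scheme for Lipschitz forces, including interaction forces. The closest result to ours is that of Brigati, Carlier, Dolbeault and Quattrocchi \cite{BCDQ26}. For $V=0$ and $F=|p|^2/2$, and also for nonlinear diffusion, they obtain strong convergence in $L^1_{\rm loc}(\R^+;L^1)$. These convergence proofs rest on compactness, and we know of no error estimate for any of the four schemes.

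For gradient flows, rates in the Wasserstein distance are classical \cite[Chapter 4]{AGS08}. Strong convergence is studied in \cite{ST22}, and the leading error term is computed in \cite{HH25}. The method of \cite{AGS08} does not carry over to \eqref{KR}. The minimization step is adapted to a norm that depends on $h$, and in that norm one step of free streaming is far from an isometry.

\subsection{The main result and the method}

We prove that all four schemes satisfy
\[
\|\rho_n^h-\rho(nh)\|_{L^1}\le C\,\frac{\log(n+1)}n\qquad\text{for }nh\le T,
\]
and that the right-hand side cannot be improved. At a fixed positive time the error is thus $O(h\log(1/h))$. We need no convexity, no third derivatives and no bound on the initial entropy.

The proof has three ingredients.
\begin{enumerate}
\item A comparison principle for minimizers, in a squared distance, allows errors in the cost to be added before a square root is taken. It reduces each scheme to one with a quadratic cost. It is a quantitative relative of the $L^1$-contraction principle of Jacobs, Kim and Tong \cite{JKT22}, which is also the tool in \cite{BCDQ26}.
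\item The reduced scheme regularizes at the hypoelliptic rate. Its Fisher information is $O(t^{-1})$ in $p$ and $O(t^{-3})$ in $q$. For Fisher-information estimates along non-degenerate schemes see \cite{DMS22,CS24}.
\item The error is tested against the backward equation, as Talay and Tubaro \cite{TT90} and Bally and Talay \cite{BT96} did for the Euler scheme. The gradient estimate that we need comes from the coupling of Guillin and Wang \cite{GW12}.
\end{enumerate}

\subsection{Further discussion}

\emph{The logarithm.} For a Dirac datum, the $k$-th step falls short of the correct momentum variance by an amount of order $h/k$. These deficits add up to $h\log n$. For data of finite entropy we remove the logarithm when the test function is H\"older continuous, with any positive exponent. We do not settle whether, for such data, it can also be removed in $L^1$.

\emph{Long times.} Our assumptions allow $V$ and $F$ to be non-confining, and the constants depend on $T$.

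\subsection{Overview of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:cost} brings the four schemes into a common form, and Section~\ref{sec:EL} studies a single minimization step. Section~\ref{sec:apriori} contains the a priori estimates and Section~\ref{sec:backward} the estimates that involve the backward equation. The two theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:sharp}.

\section{Assumptions and main result}\label{sec:main}

Our only assumption is that $V,F\in C^1(\R^d)$ and that, for some $L$,
\begin{equation}\label{ass}
\nabla V\text{ and }\nabla F\text{ are $L$-Lipschitz},\qquad |\nabla V(0)|,\ |\nabla F(0)|\le L .
\end{equation}
We write $z=(q,p)$ and $\la z\ra^2=1+|z|^2$. We let $\PP$ be the set of probability measures with $M(\rho):=\int\la z\ra^2\,d\rho<\infty$, and put $S(\rho)=+\infty$ if $\rho$ has no density. The total variation norm is denoted by $\|\cdot\|_{L^1}$.

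The solution $\rho(t)$ of \eqref{KR} is the law at time $t$ of the solution of \eqref{SDE} with initial law $\rho_0$. We set $t_k=kh$, and $\rho^h(t)=\rho^h_k$ for $t_{k-1}<t\le t_k$.

\begin{theorem}\label{thm:main}
Assume \eqref{ass}. There is $h_0=h_0(d,L)>0$ such that for $h\le h_0$ and $\rho_0\in\PP$ each of Schemes 1 and 2a--c defines a unique sequence $(\rho_k^h)$. For every $T>0$ the following hold.
\begin{enumerate}
\item[(i)] There is $C=C(d,L,T,M(\rho_0))$ such that
\[
\|\rho_n^h-\rho(t_n)\|_{L^1}\le C\,\frac{\log(n+1)}n\qquad\text{for }0<t_n\le T.
\]
\item[(ii)] If $S(\rho_0)<\infty$ and $0<\alpha\le1$, there is $C'=C'(d,L,T,M(\rho_0),S(\rho_0),\alpha)$ such that for all bounded $\alpha$-H\"older functions $f$
\[
\Bigl|\int f\,\bigl(\rho_n^h-\rho(t_n)\bigr)\Bigr|\le C'\,\|f\|_{C^{0,\alpha}}\;h\,t_n^{\alpha/2-1}\qquad\text{for }0<t_n\le T.
\]
\item[(iii)] If $\rho_0$ has a density, then $\sup_{0<t\le T}\|\rho^h(t)-\rho(t)\|_{L^1}\to0$ as $h\to0$.
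\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $V,F$ satisfy \eqref{ass} and let $\rho_0=\delta_0$. Then, for each of the four schemes and each $n\ge1$,
\begin{equation}\label{lower}
\liminf_{h\to0}\|\rho_n^h-\rho(t_n)\|_{L^1}\ge\frac{\log(n+1)}{14\,n}.
\end{equation}
If $V=F=0$, this lower bound holds for every $h$. If $V=F=0$ and $\rho_0$ is the standard Gaussian, then $\int\cos(p_1)\,(\rho_n^h-\rho(1))\ge h/30$ for $nh=1$.
\end{theorem}

\begin{proof}[Outline of the proof of Theorem~\ref{thm:main}]
We compare the scheme with a reference scheme (Lemma~\ref{lem:reduce}) and bound the Fisher information of the latter (Lemma~\ref{lem:fisher}). We then split the error of one step into a Taylor remainder, the difference between a resolvent and a heat operator, and a drift error. These are estimated in Lemmas~\ref{lem:weakEL}, \ref{lem:resolvent} and~\ref{lem:drift}.
\end{proof}

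From now on $C$ and $C'$ are generic constants with the dependence stated in Theorem~\ref{thm:main}, and all times $t_k$ are at most $T$. Whenever we take $h$ small, the threshold depends only on $d$ and $L$. We write $\la f,\rho\ra=\int f\,d\rho$ and $\partial_a=a\cdot\nabla$. At a phase-space point, $F(z)$ means $F(p)$ and $\nabla F(z)=(0,\nabla F(p))$.

Derivatives are measured on the kinetic scale. For $\tau>0$ put
\[
B_\tau:=\{a=(a_q,a_p):|a_q|\le\tau^{3/2},\ |a_p|\le\tau^{1/2}\},\qquad
[g]_{m,\tau}:=\sup_{a_1,\dots,a_m\in B_\tau}\|\partial_{a_1}\cdots\partial_{a_m}g\|_\infty ,
\]
with $[g]_{0,\tau}=\|g\|_\infty$. Note that $B_\tau\subset(\tau/t)^{1/2}B_t$ for $\tau\le t$. We shall also use the following fact about nonnegative sequences, which is proved by induction:
\begin{equation}\label{rec}
x_k^2\le(1+Ch)(x_{k-1}+\delta_k)^2+\gamma_k\quad\Longrightarrow\quad
x_n\le C\Bigl(x_0+\sum_{k\le n}\delta_k+\Bigl(\sum_{k\le n}\gamma_k\Bigr)^{1/2}\Bigr).
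\end{equation}

\section{Properties of the four cost functions}\label{sec:cost}

Define, in $d\times d$ blocks,
\[
A:=\begin{pmatrix}h^2/3&h/2\\ h/2&1\end{pmatrix},\qquad
|a|_h^2:=a\cdot A^{-1}a=|a_p|^2+12\Bigl|\frac{a_q}h-\frac{a_p}2\Bigr|^2,\qquad |\xi|_A^2:=\xi\cdot A\xi .
\]
The norm $|a|_h$ is comparable to $|a_q|/h+|a_p|$, and $\{|a|_h\le\sqrt h\}\subset B_h\subset\{|a|_h\le C\sqrt h\}$. Cubic interpolation gives the well-known formula (see \cite{GW09,DPZ14})
\begin{equation}\label{cubic}
|a|_h^2=\min\Bigl\{h\int_0^h|\ddot\eta|^2:\ (\eta,\dot\eta)(0)=0,\ (\eta,\dot\eta)(h)=a\Bigr\}.
\end{equation}
We set $\theta(q,p):=(q+hp,p)$ and $c_h(x,y):=|y-x|_h^2/2h$.

\begin{lemma}\label{lem:cost}
For each scheme there are a bi-Lipschitz bijection $\Phi=\theta+w$ of $\R^{2d}$, a number $\kappa\in[\frac12,1]$ and a continuous cost $c$ such that $\rho_k^h$ is defined by minimizing $W[c](\Phi_\sharp\rho^h_{k-1},\rho)+\A(\rho)$, and
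\begin{gather}
|c-c_h|\le Ch^2c_h,\label{c-ch}\\
\bigl|w(z)+(\kappa h^2\nabla V(q),h\nabla V(q))\bigr|_h\le Ch^2\la z\ra,\label{w1}\\
|w(z)-w(z')|_h\le Ch|z-z'|,\qquad |\det D\Phi-1|\le Ch^2\ \text{ a.e.}\label{w2}
\end{gather}
Here $C$ depends only on $d$ and $L$.
\end{lemma}

\begin{proof}
\emph{Scheme 2b.} Take $\Phi(z)=(q+hp-\frac{h^2}2\nabla V(q),\,p-h\nabla V(q))$ and $\kappa=\frac12$. Then $\widehat C_h(z;y)=|y-\Phi(z)|_h^2$, so that $c=c_h$.

\emph{Scheme 2a.} Let $\Phi$ be the time-$h$ flow of $\ddot\xi=-\nabla V(\xi)$, let $\xi_0$ be the trajectory starting at $z$, and take $\kappa=\frac12$. The admissible curves for $\widetilde C_h(z;y)$ are $\xi_0+\eta$, with $\eta$ admissible in \eqref{cubic} for $a=y-\Phi(z)$. In $L^2(0,h)$ we have
\[
\|\nabla V(\xi_0+\eta)-\nabla V(\xi_0)\|\le L\|\eta\|\le Lh^2\|\ddot\eta\| .
\]
Hence $\widetilde C_h(z;y)^{1/2}$ lies between $(1\pm Lh^2)|y-\Phi(z)|_h$, and $c(x,y):=\widetilde C_h(\Phi^{-1}(x);y)/2h$ satisfies \eqref{c-ch}. Writing $\xi$ as a cubic plus an element of $H^2_0(0,h)$ shows that $\widetilde C_h^{1/2}$ is Lipschitz, so $c$ is continuous.

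\emph{Schemes 2c and 1.} Define $\Phi(z)=(q',p')$ implicitly by
\[
q'=q+hp-\kappa h^2\nabla V(q'),\qquad p'=p-h\nabla V(q').
\]
For $\kappa=1$ this is $\sigma_h^{-1}$. The cost of Scheme 2c is
\[
c(x,y)=c_h(x,y)+\tfrac1h(y_q-x_q)\cdot(\nabla V(y_q)-\nabla V(x_q)).
\]
For $\kappa=\frac23$, the point $x=\Phi(z)$ is the critical point of
$y\mapsto\frac1{2h}\overline C_h(z;y)+\frac2hV(y_q)=c_h(\theta z,y)+\frac2hV(y_q)$.
Up to a term that depends only on $z$, this function equals
\[
c(x,y)=c_h(x,y)+\tfrac2h\bigl[V(y_q)-V(x_q)-\nabla V(x_q)\cdot(y_q-x_q)\bigr].
\]
In both cases \eqref{c-ch} follows from $|y_q-x_q|^2\le h^3c_h(x,y)$.

In all four cases $w=-(\kappa h^2f_1,hf_2)$, where $f_1$ and $f_2$ are averages of $\nabla V(Q(z))$ over maps $Q$ with
\[
|Q(z)-q|\le Ch\la z\ra,\qquad |Q(z)-Q(z')|\le C|q-q'|+Ch|p-p'| .
\]
This gives \eqref{w1} and the Lipschitz bound in \eqref{w2}. Thus $\theta^{-1}\Phi-\id$ has Lipschitz constant $Ch$, and $\Phi$ is a bi-Lipschitz bijection. The diagonal blocks of $D\Phi$ differ from the identity by $O(h^2)$ and the other two are $O(h)$, which gives the bound on the determinant.
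\end{proof}

\section{The Euler-Lagrange equation for the minimization problem}\label{sec:EL}

Let $\mu\in\PP$ and let $g(x,y)$ be continuous with at most quadratic growth. We call $\pi$ a \emph{minimizer for $(g,\mu)$} if it minimizes $\int g\,d\pi+S(\rho)$ among the plans in $\PP(\R^{4d})$ with first marginal $\mu$. Here $\rho$ denotes the second marginal of $\pi$.

We are interested in $g=c+F(y)$ and $g=c_h+F(y)$. For small $h$ both satisfy $g(x,y)-|y|^2\ge|y|^2-C\la x\ra^2$. Moreover $S(\rho)+\int|y|^2\rho$ is, up to a constant, a relative entropy with respect to a Gaussian. A minimizer therefore exists by the direct method, and $S(\rho)$ is finite.

\subsection{A comparison principle}

\begin{lemma}\label{lem:exchange}
Let $\pi$ be a minimizer for $(g,\mu)$. Let $\Lambda$ be a finite measure on triples $(x,y,y')$ whose $(x,y)$-marginal is at most $\pi$ and whose $y'$-marginal has a density. Then
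\[
g(x,y)+\log\rho(y)\le g(x,y')+\log\rho(y')\qquad\Lambda\text{-a.e.}
\]
In particular $\rho>0$ almost everywhere.
\end{lemma}

\begin{proof}
We have $0<\rho(y)<\infty$ and $\rho(y')<\infty$ $\Lambda$-a.e. Suppose that the claim fails. Restrict $\Lambda$ to a bounded set of positive measure on which the opposite strict inequality holds, and on which $\rho(y)$, $1/\rho(y)$, $\rho(y')$ and the density of the $y'$-marginal are bounded.

The plans $\pi+s(\Lambda_{xy'}-\Lambda_{xy})$, $0\le s\le1$, are admissible. By convexity and monotone convergence, the right derivative of the functional at $s=0$ is
\[
\int\bigl[g(x,y')+\log\rho(y')-g(x,y)-\log\rho(y)\bigr]\,d\Lambda\in[-\infty,0).
\]
This contradicts minimality. For the last statement, let $\Lambda$ be the product of $\pi$ and a Gaussian.
\end{proof}

We compare probability measures by means of Le Cam's divergence
\[
\D(\mu,\mu'):=\int\frac{(\mu-\mu')^2}{\mu+\mu'}=2-4\int\frac{\mu\mu'}{\mu+\mu'} .
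\]
It is invariant under bijections and satisfies $\frac12\|\mu-\mu'\|_{L^1}^2\le\D(\mu,\mu')\le\|\mu-\mu'\|_{L^1}$.

\begin{lemma}\label{lem:compare}
If $\pi$ and $\pi'$ are minimizers for $(g,\mu)$ and $(g',\mu')$, then their second marginals satisfy
\[
\D(\rho,\rho')\le\D(\mu,\mu')+2\int|g-g'|\,d(\pi+\pi').
\]
In particular $\rho$ is uniquely determined by $(g,\mu)$.
\end{lemma}

\begin{proof}
Let $m$ and $m'=1-m$ be the densities of $\mu$ and $\mu'$ with respect to $\lambda=\mu+\mu'$. Disintegrate $\pi$ and $\pi'$ with respect to $x$, and set
\[
\Lambda:=m(x)m'(x)\,\lambda(dx)\,\pi_x(dy)\,\pi'_x(dy').
\]
Apply Lemma~\ref{lem:exchange} to $\pi$, and to $\pi'$ with $y$ and $y'$ interchanged. Adding the two inequalities gives, for $\ell=\log(\rho/\rho')$,
\[
\ell(y)-\ell(y')\le\delta:=|g-g'|(x,y)+|g-g'|(x,y')\qquad\Lambda\text{-a.e.}
\]
Hence $u:=(1+e^\ell)^{-1}=\rho'/(\rho+\rho')$ satisfies $u(y)-u(y')\ge-\delta/4$. Using $ma^2+m'b^2\ge mm'(a+b)^2$ and then $s^2\ge2s-1$, we obtain
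\[
\int\frac{\rho\rho'}{\rho+\rho'}=\int u^2\rho+\int(1-u)^2\rho'
\ge\int\bigl(u(y)+1-u(y')\bigr)^2d\Lambda\ge\int mm'\,d\lambda-\frac12\int\delta\,d\Lambda .
\]
The $(x,y)$- and $(x,y')$-marginals of $\Lambda$ are at most $\pi$ and $\pi'$, so the claim follows.
\end{proof}

The four schemes are therefore well defined. We write $\mu_k=\Phi_\sharp\rho^h_{k-1}$ and let $\pi_k$ be a minimizer for $(c+F,\mu_k)$.

\subsection{The reference scheme}

In the reference scheme we replace $c$ by $c_h$ and discard the Jacobian of $\Phi$, which need not be continuous. Put $\brho_0=\rho_0$ and $\bmu_1=\Phi_\sharp\rho_0$. For $k\ge2$, let $\bmu_k$ be the probability density proportional to $\brho_{k-1}\circ\Phi^{-1}$. For $k\ge1$, let $\bar\pi_k$ be a minimizer for $(c_h+F,\bmu_k)$ and let $\brho_k$ be its second marginal. By \eqref{w2},
\begin{equation}\label{omega}
\bmu_k=\Phi_\sharp(\omega_k\brho_{k-1})\qquad\text{with}\quad|\omega_k-1|\le Ch^2 .
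\end{equation}

\begin{lemma}\label{lem:EL}
The function $\psi_k:=\log\brho_k+F$ has a finite representative for which $\psi_k+|\cdot|_h^2/2h$ is convex. For $\bar\pi_k$-a.e.\ $(x,y)$, the point $y$ minimizes $c_h(x,\cdot)+\psi_k$, and
\begin{equation}\label{EL}
x=y+hA\nabla\psi_k(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\psi_k+|\cdot|_h^2/2h$. By Lemma~\ref{lem:exchange}, for all $(x,y)$ in a set of full $\bar\pi_k$-measure the affine function $y'\mapsto U(y)+x\cdot A^{-1}(y'-y)/h$ lies below $U$ almost everywhere.

The supremum $\bar U$ of these affine functions is already the supremum of countably many of them, so $\bar U\le U$ a.e. On the other hand $\bar U\ge U$ holds $\brho_k$-a.e., hence a.e. Thus $\bar U$ is a finite convex representative of $U$, and for $\bar\pi_k$-a.e.\ $(x,y)$ the affine function above supports $\bar U$ at $y$. This is the minimality of $y$. Since $\bar U$ is differentiable a.e., \eqref{EL} follows.
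\end{proof}

In particular $\brho_k$ is positive and locally Lipschitz, and $\nabla\psi_k$ and $\nabla\log\brho_k$ belong to $L^2(\brho_k)$. We may therefore integrate by parts against Lipschitz vector fields. Define
\[
K_k:=\int c_h\,d\pi_k,\qquad \bar K_k:=\int c_h\,d\bar\pi_k=\frac h2\int|\nabla\psi_k|_A^2\,\brho_k,\qquad
\e_k:=h\int|\nabla\log\brho_k|_A^2\,\brho_k .
\]

Next we write \eqref{EL} in weak form. Let $\Delta_A=\div(A\nabla\,\cdot\,)$, and let $G_\sigma=e^{\sigma h\Delta_A}$ be the convolution with the centred Gaussian of covariance $2\sigma hA$. Set
\[
G:=G_1,\qquad R:=(1-h\Delta_A)^{-1}=\int_0^\infty e^{-\sigma}G_\sigma\,d\sigma,\qquad
\Theta(x):=x-hA\nabla F(x),\qquad\nu_k:=\Theta_\sharp\bmu_k .
\]

\begin{lemma}\label{lem:weakEL}
For $k\ge1$ and $\chi\in C_b^\infty(\R^{2d})$,
\[
\bigl|\la\chi,\brho_k\ra-\la R\chi,\nu_k\ra\bigr|\le Ch\bar K_k^{1/2}[R\chi]_{1,h}
+C\int_0^\infty e^{-\sigma}\min\bigl\{\e_k[G_\sigma\chi]_{2,h},\ \e_k^{1/2}[G_\sigma\chi]_{1,h}\bigr\}\,d\sigma .
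\]
\end{lemma}

\begin{proof}
Let $g=R\chi$ and $a(y)=hA\nabla\log\brho_k(y)$, so that $\int|a|_h^2\,\brho_k=h\e_k$. By \eqref{EL},
\[
|\Theta(x)-y-a(y)|_h=h|\nabla F(y)-\nabla F(x)|\le Lh|x-y|_h\qquad\bar\pi_k\text{-a.e.}
\]
Hence $\la g,\nu_k\ra$ differs from $\int g(y+a(y))\,\brho_k$ by at most the first term on the right-hand side. An integration by parts gives
\[
\int(g+a\cdot\nabla g)\,\brho_k=\la g-h\Delta_Ag,\brho_k\ra=\la\chi,\brho_k\ra .
\]
What remains is the integral of $g(y+a)-g(y)-a\cdot\nabla g(y)$. With $G_\sigma\chi$ in place of $g$, this expression is bounded both by $[G_\sigma\chi]_{2,h}|a|_h^2/h$ and by $2[G_\sigma\chi]_{1,h}|a|_h/\sqrt h$. We integrate first in $y$ and then in $\sigma$.
\end{proof}

\section{A priori estimates: second moment, entropy and Fisher information}\label{sec:apriori}

\begin{lemma}\label{lem:energy}
We have $\max_{k\le n}M(\rho_k^h)+\sum_{k\le n}(K_k+\bar K_k)\le C\log(1/h)$. If $S(\rho_0)<\infty$, the left-hand side is at most $C'$, and
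\begin{equation}\label{smalltime}
S(\rho_n^h)\le S(\rho_0)+C't_n,\qquad W_2(\rho_n^h,\rho_0)\le C'\sqrt{t_n}.
\end{equation}
\end{lemma}

\begin{proof}
We treat both sequences at once. Let $M_k$, $S_k$ and $K_k$ be the moment, entropy and cost of either one, and put $\omega_k=1$ for the original scheme. Since $|\Phi(z)-z|\le Ch\la z\ra$ and $|x-y|^2\le Chc_h(x,y)$,
\begin{equation}\label{Mk}
M_k\le(1+Ch)M_{k-1}+C_1K_k .
\end{equation}
For small $h$ we have $c\ge\frac34c_h$ and $|F(y)-F(x)|\le\frac14c_h(x,y)+Ch\la x\ra^2$. If $S_{k-1}<\infty$, we compare with the diagonal plan and use \eqref{w2} and \eqref{omega}:
\begin{equation}\label{Sk}
\tfrac12K_k+S_k\le S(\mu_k)+ChM_{k-1}\le S_{k-1}+Ch^2\int\rho_{k-1}|\log\rho_{k-1}|+ChM_{k-1}.
\end{equation}

For every $\delta>0$ we have $\rho(\log\rho)_-\le\delta|z|^2\rho+e^{-\delta|z|^2-1}$. So for a suitable $C_2$,
\[
E_k:=M_k+(2C_1+2)S_k+C_2\ge\tfrac12M_k+\int\rho_k|\log\rho_k| .
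\]
Then \eqref{Mk} and \eqref{Sk} give $E_k+K_k\le(1+Ch)E_{k-1}$. This proves the bound when $S(\rho_0)<\infty$. The first inequality in \eqref{smalltime} now follows from \eqref{Sk}. The second follows from $W_2(\rho^h_k,\rho^h_{k-1})\le C'h+C\sqrt{hK_k}$ and the Cauchy-Schwarz inequality.

For general $\rho_0$, we use in the first step the plan under which $y-x$ is an independent Gaussian of covariance $hA$. Its cost is at most $C$, and its second marginal has entropy at most $C\log(1/h)$. Hence $E_1+K_1\le C\log(1/h)$, and we continue as before.
\end{proof}

\begin{lemma}\label{lem:reduce}
We have $\|\rho_n^h-\brho_n\|_{L^1}\le Ch\sqrt{\log(1/h)}$. If $S(\rho_0)<\infty$, then $\|\rho_n^h-\brho_n\|_{L^1}\le C'h$.
\end{lemma}

\begin{proof}
Let $x_k=\D(\rho_k^h,\brho_k)^{1/2}\le\sqrt2$, so that $x_0=0$. By \eqref{omega} and Minkowski's inequality,
\[
\D(\mu_k,\bmu_k)^{1/2}=\D(\rho^h_{k-1},\omega_k\brho_{k-1})^{1/2}\le x_{k-1}+Ch^2 .
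\]
Lemma~\ref{lem:compare} and \eqref{c-ch} give $x_k^2\le(x_{k-1}+Ch^2)^2+Ch^2(K_k+\bar K_k)$. Now apply \eqref{rec} and Lemma~\ref{lem:energy}.
\end{proof}

The next lemma expresses the regularizing effect of the scheme.

\begin{lemma}\label{lem:fisher}
For $n\ge1$ we have $M(\brho_n)\le C$ and
\begin{equation}\label{fisher}
\int|\partial_a\log\brho_n|^2\,\brho_n\le C\qquad\text{for all }a\in B_{t_n}.
\end{equation}
Moreover $\bar K_n\le C/n$ and $\e_n\le4\bar K_n+Ch\le C/n$.
\end{lemma}

\begin{proof}
\emph{Step 1: moments.} By \eqref{EL}, $|x|^2\ge|y|^2+2h\,y\cdot A\nabla\psi_k(y)$. Also
\[
\int y\cdot A\nabla\psi_k\,\brho_k=-\operatorname{tr}A+\int y\cdot A\nabla F\,\brho_k\ge-CM(\brho_k).
\]
Thus $(1-Ch)M(\brho_k)\le M(\bmu_k)\le(1+Ch)M(\brho_{k-1})$, and so $M(\brho_k)\le C$.

\emph{Step 2: the minimization step.} We drop the index $k$ and the bars, and put $\zeta=\nabla\psi$ and
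\[
\X:=\int\zeta\otimes\zeta\,\rho,\qquad X^2:=\int|\zeta|_A^2\,\rho,\qquad
\Y:=\int\zeta\otimes\nabla\rho=\int\frac{\nabla\rho\otimes\nabla\rho}\rho-\int D^2F\,\rho .
\]
The matrix $\Y$ is symmetric, and $a\cdot\Y a\ge-L|a|_h^2$. The matrix $\X-\Y=\int\zeta\otimes\nabla F\,\rho$ is then symmetric too, whence
\begin{equation}\label{XY}
|(\X-\Y)a|_A=\Bigl|\int\nabla F\,(a\cdot\zeta)\,\rho\Bigr|_A\le C(a\cdot\X a)^{1/2}.
\end{equation}

Second derivatives will be understood in Alexandrov's sense. Since $\psi$ is semiconvex, $\partial_a^2\psi\ge-|a|_h^2/h$, and the singular part of the distributional derivative is nonnegative. We test the latter with $\rho$ times a cutoff and then remove the cutoff. This gives
\begin{equation}\label{ibp1}
-\frac{|a|_h^2}h\le\int\partial_a^2\psi\,\rho\le-a\cdot\Y a .
\end{equation}
Together with \eqref{XY} it yields the rough bounds
\begin{equation}\label{rough}
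a\cdot\X a\le C|a|_h^2/h,\qquad X^2\le C/h .
\end{equation}

Now let $k\ge2$. Then $\mu$ is positive and locally Lipschitz, and $\zeta^-:=\nabla(\log\mu+F)\in L^2(\mu)$. The function $\phi(x):=\inf_y[c_h(x,y)+\psi(y)]$ is semiconcave and finite a.e., hence finite everywhere. For $\pi$-a.e.\ $(x,y)$ and all $a,a'$ we have $\phi(x+sa)\le c_h(x+sa,y+sa')+\psi(y+sa')$, with equality at $s=0$. Both marginals of $\pi$ have densities, so $\pi$-a.e.
\[
\nabla\phi(x)=\zeta(y),\qquad\partial_a^2\phi(x)\le\frac{|a-a'|_h^2}h+\partial_{a'}^2\psi(y).
\]
As in \eqref{ibp1}, semiconcavity gives $\int\partial_a^2\phi\,\mu\ge-\int\partial_a\phi\,\partial_a\mu$. Therefore
\[
a'\cdot\Y a'-\frac{|a-a'|_h^2}h\le\int(a\cdot\zeta(y))\,\partial_a\log\mu(x)\,d\pi .
\]
Choose $a'=a+hA\Y a$. The left-hand side is then at least $a\cdot\Y a+(1-Lh)h|\Y a|_A^2$. Add $\int(a\cdot\zeta)\,\partial_aF\,\rho$ to both sides, and use $|\nabla F(y)-\nabla F(x)|\le Lh|\zeta(y)|_A$. For $Lh\le\frac12$ we get
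\[
a\cdot\X a+\tfrac h2|\Y a|_A^2\le(a\cdot\X a)^{1/2}\bigl(\|a\cdot\zeta^-\|_{L^2(\mu)}+Lh|a|X\bigr).
\]
By Young's inequality,
\begin{equation}\label{riccati}
a\cdot\X a+h|\Y a|_A^2\le\bigl(\|a\cdot\zeta^-\|_{L^2(\mu)}+Lh|a|X\bigr)^2 .
\end{equation}

\emph{Step 3: the streaming step.} By \eqref{w2}, $D\Phi(z)^{-1}a=\theta^{-1}a+r(z)$ with $|r|_h\le Ch|a|$. Since $\bmu_k\circ\Phi$ is proportional to $\brho_{k-1}$, and $(\theta^{-1}a)_p=a_p$,
\[
a\cdot\zeta_k^-(\Phi(z))=\theta^{-1}a\cdot\zeta_{k-1}(z)+r\cdot(\zeta_{k-1}-\nabla F)(z)+a\cdot\bigl(\nabla F(\Phi(z))-\nabla F(z)\bigr).
\]
The last term is at most $Ch|a|\la z\ra$. With \eqref{omega} we obtain
\begin{equation}\label{stream}
\|a\cdot\zeta_k^-\|_{L^2(\bmu_k)}\le(1+Ch^2)\Bigl((\theta^{-1}a\cdot\X_{k-1}\theta^{-1}a)^{1/2}+Ch|a|(X_{k-1}+1)\Bigr).
\end{equation}

\emph{Step 4: a controlled path.} Fix $n\ge2$, $t=t_n$ and $a\in B_t$. Let $\eta$ be the cubic with $(\eta,\dot\eta)(h)=0$ and $(\eta,\dot\eta)(t)=a$. Then $|\ddot\eta|\le Ct^{-1/2}$ on $[h,t]$. Put
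\[
a_k=(\eta,\dot\eta)(t_k),\qquad\tilde a_k=\theta a_{k-1},\qquad e_k=a_k-\tilde a_k .
\]
Then $|\tilde a_k|\le C\sqrt t$, and $|e_k|_h^2\le Ch^2/t$ by \eqref{cubic}. Let $x_k^2=a_k\cdot\X_ka_k$, so that $x_1=0$. By \eqref{XY} and \eqref{rough},
\[
x_k^2=\tilde a_k\cdot\X_k\tilde a_k+2e_k\cdot\X_k\tilde a_k+e_k\cdot\X_ke_k
\le(1+Ch)\,\tilde a_k\cdot\X_k\tilde a_k+h|\Y_k\tilde a_k|_A^2+C\frac{|e_k|_h^2}h .
\]
We insert \eqref{riccati} and \eqref{stream} for the vector $\tilde a_k$ and find
\[
x_k^2\le(1+Ch)\bigl(x_{k-1}+Ch\sqrt t\,(X_k+X_{k-1}+1)\bigr)^2+Ch/t .
\]
By \eqref{rec},
\begin{equation}\label{xn}
\sup_{a\in B_{t_n}}(a\cdot\X_na)^{1/2}\le C+C\sqrt{t_n}\;h\sum_{k\le n}X_k .
\end{equation}
For $n=1$ this holds by \eqref{rough}.

Since $B_h\subset(h/t_n)^{1/2}B_{t_n}$, the left-hand side of \eqref{xn} is at least $\sqrt{t_n}X_n/C$. Also $hX_n\le C$ by \eqref{rough}. So $X_n\le Ct_n^{-1/2}+Ch\sum_{k<n}X_k$, and Gronwall's inequality gives $X_n\le Ct_n^{-1/2}$. Hence \eqref{xn} is bounded, which with Step 1 proves \eqref{fisher}. Finally $\bar K_n=hX_n^2/2$ and $\e_n\le2hX_n^2+Ch$.
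\end{proof}

The Fisher information controls the effect of small deformations. Define
\[
\Upsilon(z):=\bigl(q-(\kappa-\tfrac12)h^2\nabla V(q),\,p\bigr).
\]

\begin{lemma}\label{lem:shift}
For $k\ge2$,
\[
\|\nu_k-\theta_\sharp\brho_{k-1}\|_{L^1}\le\frac Ck,\qquad
\|\Upsilon_\sharp\brho_{k-1}-\brho_{k-1}\|_{L^1}\le Ch^2t_{k-1}^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\rho=\brho_{k-1}$. Let $v$ be $\ell$-Lipschitz, $\ell\le\frac12$, for some Euclidean norm $|\cdot|_*$ with dual norm $|\cdot|^*$. By a change of variables,
\begin{align*}
\|(\id+v)_\sharp\rho-\rho\|_{L^1}&=\int|\rho(z)-\rho(z+v)\det(\mathrm{Id}+Dv)|\,dz\\
&\le C\ell+\int_0^1\!\!\int|v(z)|_*\,|\nabla\rho(z+sv(z))|^*\,dz\,ds\le C\ell+C\int|v|_*|\nabla\rho|^* .
\end{align*}
In the last step we used $|v(z)|_*\le2|v(z+sv(z))|_*$.

For the first bound take $v=\theta^{-1}\circ\Theta\circ\Phi-\id$ and the norm $|\cdot|_h$. By \eqref{w1} and \eqref{w2}, $\ell\le Ch$ and $|v|_h\le Ch\la z\ra$. Lemma~\ref{lem:fisher} and \eqref{omega} give the bound $Cht_{k-1}^{-1/2}\le C/k$. For the second take $v=\Upsilon-\id$ and the usual norm. Then $\ell\le Ch^2$ and $|v|\le Ch^2\la z\ra$, and we use \eqref{fisher}.
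\end{proof}

\section{Estimates for the backward equation}\label{sec:backward}

We shall use a standard consequence of Girsanov's theorem and Pinsker's inequality. If an adapted force $\delta_s$ is added to the momentum equation in \eqref{SDE}, then the law at time $t$ changes in total variation by at most $(\frac12\E\int_0^t|\delta_s|^2ds)^{1/2}$.

Let $V_h$ and $F_h$ be mollifications of $V$ and $F$ at scale $h$, and let $b(z)=\nabla V_h(q)+\nabla F_h(p)$. Let $\sP_t$ be the Markov semigroup generated by
\[
\mathcal L=p\cdot\nabla_q-b\cdot\nabla_p+\Delta_p .
\]
It preserves $C_b^\infty$, and its stochastic flow is Lipschitz with constant $C$. Mollification changes the force by at most $Ch$, so
\begin{equation}\label{moll}
|\la f,\rho(t)\ra-\la\sP_tf,\rho_0\ra|\le Ch\|f\|_\infty .
\end{equation}

In this section we fix $\beta\in[0,\frac12]$ and $f\in C_b^\infty(\R^{2d})$ with
\begin{equation}\label{f}
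\|f\|_\infty\le1,\qquad|f(z)-f(z')|\le2|z-z'|^{2\beta}.
\end{equation}
For $\beta=0$ the second condition follows from the first.

\subsection{Smoothing}

Let $0<\lambda\le1$ and $0<\tau\le T$. We call $\Gamma$ a \emph{$(\lambda,\tau)$-smoothing} if it is the convolution with a centred Gaussian of covariance at least $\lambda\operatorname{diag}(\tau^3,\tau)$. For such an operator,
\begin{equation}\label{gauss}
[\Gamma g]_{m+l,\tau}\le C\lambda^{-m/2}[g]_{l,\tau}.
\end{equation}
In particular $G_\sigma$ is a $(\lambda,h)$-smoothing with $\lambda=\min\{\sigma,1\}/C$.

\begin{lemma}\label{lem:smooth}
Let $\varphi=\sP_tf$ with $0\le t\le T$, and let $\Gamma$ be a $(\lambda,\tau)$-smoothing. Then
\begin{align}
[\varphi]_{1,t}&\le Ct^\beta,\qquad[\nabla_p\varphi]_{1,t}\le Ct^{\beta-1/2}&&\text{if }t>0,\label{s1}\\
[\Gamma\varphi]_{m,\tau}&\le C\lambda^{-m/2}\tau^\beta&&\text{if }1\le m\le5,\label{s2}\\
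[\Gamma\varphi]_{2,\tau}&\le C\lambda^{-1/2}t^\beta\,\tau/t&&\text{if }\tau\le t,\label{s3}\\
[\Gamma\varphi]_{m,\tau}&\le C\lambda^{-m/2}t^\beta(\tau/t)^{5/4}&&\text{if }\tau\le t,\ 3\le m\le5.\label{s4}
\end{align}
\end{lemma}

\begin{proof}
We start with the coupling argument of \cite{GW12}. Given $a\in B_t$, let $\eta$ be the cubic with $(\eta,\dot\eta)(0)=a$ and $(\eta,\dot\eta)(t)=0$. If $Z$ is the diffusion started at $z$, then $Z+s(\eta,\dot\eta)$ starts at $z+sa$ and coincides with $Z$ at time $t$. It solves the same equation with an additional force of size at most $C|s|t^{-1/2}$. Hence, for bounded smooth $g$,
\begin{equation}\label{grad}
[\sP_tg]_{1,t}\le C\|g\|_\infty .
\end{equation}

Since the flow is Lipschitz, $\varphi$ satisfies \eqref{f} up to a constant. Mollifying at scale $\sqrt\tau$, we write $\varphi=g_1+g_2$ with $\|g_1\|_\infty\le C\tau^\beta$ and $\|\nabla g_2\|_\infty\le C\tau^{\beta-1/2}$. With \eqref{gauss} this gives \eqref{s2}. Now split $f$ in the same way with $\tau=t$. Then \eqref{grad} and $\|\nabla\sP_tg_2\|_\infty\le C\|\nabla g_2\|_\infty$ give the first bound in \eqref{s1}.

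The functions $u=\nabla_p\varphi$ and $v=\nabla_q\varphi$ solve
\[
\partial_tu=\mathcal Lu+v-D^2F_h\,u,\qquad\partial_tv=\mathcal Lv-D^2V_h\,u .
\]
By Duhamel's formula and the first bound in \eqref{s1},
\begin{equation}\label{duh}
u(t)=\sP_{t/2}u(t/2)+\int_0^{t/2}\sP_rs_r\,dr,\qquad\|u(t/2)\|_\infty\le Ct^{\beta-1/2},\quad\|s_r\|_\infty\le Ct^{\beta-3/2}.
\end{equation}
The same formula holds for $v$, with the two bounds interchanged. By \eqref{grad}, $\|\nabla_p\sP_rg\|_\infty\le Cr^{-1/2}\|g\|_\infty$. So $\|\nabla_pu\|_\infty\le Ct^{\beta-1}$ and $\|\nabla_qu\|_\infty=\|\nabla_pv\|_\infty\le Ct^{\beta-2}$. This completes \eqref{s1}.

For $\tau\le t$ and $m\ge1$ we have
\begin{equation}\label{split}
\begin{aligned}
[\Gamma\varphi]_{m,\tau}&\le C\tau^{3/2}[\Gamma v]_{m-1,\tau}+C\tau^{1/2}[\Gamma u]_{m-1,\tau}\\
&\le C\lambda^{-(m-1)/2}t^\beta(\tau/t)^{3/2}+C\tau^{1/2}[\Gamma u]_{m-1,\tau}.
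\end{aligned}
\end{equation}
For $m=2$ we insert $[\Gamma u]_{1,\tau}\le(\tau/t)^{1/2}[u]_{1,t}$ and obtain \eqref{s3}.

Next write $\Gamma$ as the square of a $(\lambda/2,\tau)$-smoothing. Combining \eqref{gauss} with the case $\beta=0$ of \eqref{s3}, we find for bounded smooth $g$ and $2\le l\le4$
\[
[\Gamma\sP_rg]_{l,\tau}\le C\lambda^{-l/2}\min\{1,\tau/r\}\|g\|_\infty\le C\lambda^{-l/2}(\tau/r)^{3/4}\|g\|_\infty .
\]
Then \eqref{duh} gives $[\Gamma u]_{l,\tau}\le C\lambda^{-l/2}(\tau/t)^{3/4}t^{\beta-1/2}$, and \eqref{split} gives \eqref{s4}.
\end{proof}

For $1\le k\le n$ we write from now on
\[
j=n-k,\qquad J=j+1,\qquad\varphi_j=\sP_{t_j}f .
\]
By \eqref{s1} for $j\ge1$ and \eqref{s2} for $j=0$,
\begin{equation}\label{first}
[G\varphi_j]_{1,h}+[R\varphi_j]_{1,h}\le C\sqrt h\;t_J^{\beta-1/2},\qquad\|\nabla G\varphi_j\|_\infty\le Ct_J^{-3/2}.
\end{equation}

\subsection{Resolvent versus heat operator}

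The operator $R-G$ is of fourth order, while Lemma~\ref{lem:fisher} controls only one derivative of $\brho_k$. We gain the missing regularity by following the scheme backwards for $k/2$ steps.

\begin{lemma}\label{lem:resolvent}
We have
$\displaystyle|\la(R-G)\varphi_j,\nu_k\ra|\le\frac{Ch^\beta}k\min\bigl\{J^{\beta-1},\,k^{1/4}J^{\beta-5/4}\bigr\}$.
\end{lemma}

\begin{proof}
Define $\chi_0=(R-G)\varphi_j$ and $\chi_{i+1}=R(\chi_i\circ\theta)$. We claim that for $I=i+1\le k$,
\begin{equation}\label{claim}
\|\chi_i\|_\infty+[\chi_i]_{1,h}\le Cr_I,\qquad r_I:=h^\beta\min\{I^{\beta-2},\,I^{-3/4}J^{\beta-5/4}\}.
\end{equation}

Let $\mathsf k(\sigma)=e^{-\sigma}-(1-\sigma)_+$. Then $0\le\mathsf k\le\min\{\sigma^2,e^{-\sigma}\}$, $\mathsf k(0)=\mathsf k'(0)=0$ and $\mathsf k''=e^{-\sigma}-\delta_1$. Therefore $R-G=\int_0^\infty\mathsf k(\sigma)(h\Delta_A)^2G_\sigma\,d\sigma$. Let $\sigma_1,\sigma_2,\dots$ be independent standard exponential variables. By induction on $i$,
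\[
\chi_i=\int_0^\infty\mathsf k(\sigma_0)\,\E\bigl[(h\Delta_A)^2\Gamma\varphi_j\bigr]\circ\theta^i\,d\sigma_0,
\]
where $\Gamma$ is the Gaussian convolution with covariance $\Sigma=2h\sum_{l=0}^i\sigma_l\,\theta^lA(\theta^l)^{\top}$. Explicitly,
\[
\xi\cdot\Sigma\xi=2\sum_{l=0}^i\sigma_l\int_{lh}^{(l+1)h}|s\xi_q+\xi_p|^2\,ds .
\]

Put $\tau=Ih$. If $E\subset[0,\tau]$ has measure at least $\tau/6$ and barycentre $\bar s$, then
\[
\int_E|s\xi_q+\xi_p|^2ds\ge|E|\,|\bar s\xi_q+\xi_p|^2+\frac{|E|^3}{12}|\xi_q|^2\ge\frac1C\bigl(\tau^3|\xi_q|^2+\tau|\xi_p|^2\bigr).
\]
So $\Gamma$ is a $(\lambda,\tau)$-smoothing with $\lambda=\min\{\sigma_*,1\}/C$. Here $\sigma_*=\sigma_0$ if $i\le5$, and $\sigma_*$ is the $\lceil i/2\rceil$-th largest of $\sigma_1,\dots,\sigma_i$ if $i\ge6$. In the second case $\mathbb P(\sigma_*<x)\le2^ix^{i/2}\le(4x)^3$ for $x\le\frac14$. In both cases, therefore,
\[
\int_0^\infty\mathsf k(\sigma_0)\,\E\lambda^{-5/2}\,d\sigma_0\le C .
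\]

The operator $h\Delta_A$ is a sum of $2d$ second derivatives in directions from $B_h$, and $B_h\cup\theta^iB_h\subset I^{-1/2}B_\tau$. Hence the left-hand side of \eqref{claim} is at most
\[
CI^{-2}\int_0^\infty\mathsf k(\sigma_0)\,\E\bigl([\Gamma\varphi_j]_{4,\tau}+[\Gamma\varphi_j]_{5,\tau}\bigr)\,d\sigma_0 .
\]
Now \eqref{claim} follows from \eqref{s4} if $I\le j$, and from \eqref{s2} if $I\ge J$.

Let $N=\lfloor k/2\rfloor$ and $0\le i<N$, so that $k-i-1\ge k/2$. By Lemma~\ref{lem:shift},
\[
|\la\chi_i,\nu_{k-i}\ra-\la\chi_i\circ\theta,\brho_{k-i-1}\ra|\le\frac Ck\|\chi_i\|_\infty .
\]
Next apply Lemmas~\ref{lem:weakEL} and~\ref{lem:fisher} to $\chi=\chi_i\circ\theta$. By \eqref{gauss}, $[G_\sigma\chi]_{2,h}\le C(1+\sigma^{-1/2})[\chi_i]_{1,h}$, and so
\[
|\la\chi_i\circ\theta,\brho_{k-i-1}\ra-\la\chi_{i+1},\nu_{k-i-1}\ra|\le\frac Ck[\chi_i]_{1,h}.
\]
We sum over $i$. Since $r_I$ decreases in $I$,
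\[
|\la\chi_0,\nu_k\ra|\le Cr_{N+1}+\frac Ck\sum_{I=1}^Nr_I\le\frac Ck\sum_{I=1}^kr_I .
\]
The last sum is at most $Ch^\beta k^{1/4}J^{\beta-5/4}$. Splitting it at $I=J$ shows that it is also at most $Ch^\beta J^{\beta-1}$.
\end{proof}

\subsection{The drift}

\begin{lemma}\label{lem:drift}
We have
$\displaystyle|\la G\varphi_j,\nu_k\ra-\la\sP_h\varphi_j,\brho_{k-1}\ra|\le Ch^2\bigl(t_J^{\beta-1}+t_J^{\beta-1/2}t_k^{-1/2}+t_n^{-3/2}\bigr)$.
\end{lemma}

\begin{proof}
Let $Z_s$ be the diffusion started at $z$ with the force frozen at the value $b(z)$. Then $Z_s=\Psi_s(z)+\Xi_s$, where
\[
\Psi_s(z)=\bigl(q+sp-\tfrac{s^2}2b(z),\,p-sb(z)\bigr),\qquad\Xi_s=\sqrt2\Bigl(\int_0^sW_r\,dr,\,W_s\Bigr).
\]
The covariance of $\Xi_h$ is $2hA$, so $\E\varphi_j(Z_h)=G\varphi_j(\Psi_h(z))$. We compare both terms in the statement with $\la(G\varphi_j)\circ\Psi_h,\brho_{k-1}\ra$.

\emph{The first term.} By \eqref{w1}, $|\Theta(\Phi(z))-\Psi_h(\Upsilon(z))|_h\le Ch^2\la z\ra$. With \eqref{omega} and \eqref{first} this gives
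\[
\bigl|\la G\varphi_j,\nu_k\ra-\la(G\varphi_j)\circ\Psi_h,\Upsilon_\sharp\brho_{k-1}\ra\bigr|\le Ch^2+Ch^2t_J^{\beta-1/2}.
\]
Removing $\Upsilon$ costs at most $Ch^2t_J^{-3/2}$ by \eqref{first}. If $k\ge2$, it also costs at most $Ch^2t_{k-1}^{-3/2}$ by Lemma~\ref{lem:shift}. Since $J+(k-1)=n$, one of these two bounds is at most $Ch^2t_n^{-3/2}$.

\emph{The second term.} Put $u_s=\nabla_p\sP_{h-s}\varphi_j$. By It\^o's formula,
\begin{equation}\label{ito}
G\varphi_j(\Psi_h(z))-\sP_h\varphi_j(z)=\int_0^h\E\bigl[(b(Z_s)-b(z))\cdot u_s(Z_s)\bigr]\,ds .
\end{equation}
We have $\E|b(Z_s)-b(z)|\le C\sqrt h\la z\ra$ and, by \eqref{s1}, $\int_0^h\|u_s\|_\infty ds\le Cht_J^{\beta-1/2}$. So the integral of \eqref{ito} against $\brho_{k-1}$ is at most $Ch^{3/2}t_J^{\beta-1/2}$. This is enough when $k=1$ or $j=0$.

Now let $k\ge2$ and $j\ge1$. By \eqref{s1},
\[
\|u_s\|_\infty\le Ct_J^{\beta-1/2},\qquad|u_s(z+a)-u_s(z)|\le Ct_J^{\beta-1}|a|_h .
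\]
We make two replacements in \eqref{ito}. First we replace $b(Z_s)-b(z)$ by $\nabla F_h(p+\sqrt2W_s)-\nabla F_h(p)$, at a cost of $Ch^2\la z\ra t_J^{\beta-1/2}$. Then we replace $u_s(Z_s)$ by $u_s(\Psi_s(z))$, at a cost of $Ch^2t_J^{\beta-1}$. In the remaining term,
\[
\E\,\nabla F_h(p+\sqrt2W_s)-\nabla F_h(p)=\div_p\int_0^se^{r\Delta}D^2F_h\,dr
\]
is the divergence of a matrix field bounded by $Ch$. We integrate by parts in $p$ and use \eqref{fisher}. The integral of the remaining term against $\brho_{k-1}$ is then at most
\[
Ch^2\sup_s\bigl\|\nabla_p\bigl(\brho_{k-1}\,u_s\circ\Psi_s\bigr)\bigr\|_{L^1}\le Ch^2\bigl(t_J^{\beta-1/2}t_k^{-1/2}+t_J^{\beta-1}\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Existence and uniqueness were shown in Section~\ref{sec:EL}. Let $f$ satisfy \eqref{f}. Since $\sP_h\varphi_j=\varphi_{j+1}$, we have the telescoping sum
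\begin{multline*}
\la f,\brho_n\ra-\la\sP_{t_n}f,\rho_0\ra=\sum_{k=1}^n\bigl[\la\varphi_j,\brho_k\ra-\la R\varphi_j,\nu_k\ra\bigr]
+\sum_{k=1}^n\la(R-G)\varphi_j,\nu_k\ra\\
+\sum_{k=1}^n\bigl[\la G\varphi_j,\nu_k\ra-\la\sP_h\varphi_j,\brho_{k-1}\ra\bigr].
\end{multline*}
Let $H_n=\sum_{J=1}^nJ^{\beta-1}$, and note that $H_n\ge n^\beta$ and $H_n\ge\log(n+1)$.

\emph{The third sum.} Recall that $h\le T/n$. By Lemma~\ref{lem:drift} this sum is at most
\[
C\bigl(h^{1+\beta}H_n+h^{1+\beta}n^\beta+t_n^{1/2}/n\bigr)\le Ch^\beta H_n/n .
\]

\emph{The second sum.} In Lemma~\ref{lem:resolvent} we use the second bound for $k\le n/2$ and the first for $k>n/2$. The result is again $Ch^\beta H_n/n$.

\emph{The first sum.} We apply Lemma~\ref{lem:weakEL}. By \eqref{first} and Lemma~\ref{lem:fisher}, the first term in that lemma is at most $Ch^2t_J^{\beta-1/2}t_k^{-1/2}$, which we have already summed. For $j\ge1$, the integral term is at most $C\e_kh^\beta J^{\beta-1}$ by \eqref{s3}. For $j=0$, \eqref{s2} and $\e_n\le C/n$ bound it by
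\[
Ch^\beta\int_0^\infty e^{-\sigma}\min\Bigl\{\frac1{n(\sigma\wedge1)},\frac1{\sqrt{n(\sigma\wedge1)}}\Bigr\}\,d\sigma\le Ch^\beta\frac{\log(n+1)}n .
\]
We now use $J\ge n/2$ when $k\le n/2$, and $\e_k\le C/n$ when $k>n/2$. Collecting the three sums,
\begin{equation}\label{final}
|\la f,\brho_n\ra-\la\sP_{t_n}f,\rho_0\ra|\le\frac{Ch^\beta}n\Bigl(H_n+n^\beta\sum_{k=1}^n\e_k\Bigr).
\end{equation}

\emph{Proof of (i).} Take $\beta=0$. By Lemma~\ref{lem:fisher} the right-hand side of \eqref{final} is at most $C\log(n+1)/n$. By \eqref{moll} and Lemma~\ref{lem:reduce}, passing to $\rho(t_n)$ and $\rho_n^h$ costs at most
\[
Ch\sqrt{\log(1/h)}=C\,\frac{t_n}n\sqrt{\log n+\log(1/t_n)}\le C\,\frac{\log(n+1)}n .
\]
Taking the supremum over $f$ proves (i).

\emph{Proof of (ii).} Take $\beta=\alpha/2$. Then $H_n\le n^\beta/\beta$, and $\sum_k\e_k\le C'$ by Lemmas~\ref{lem:energy} and~\ref{lem:fisher}. The right-hand side of \eqref{final} is thus at most $C'ht_n^{\beta-1}$. The errors from \eqref{moll} and Lemma~\ref{lem:reduce} are at most $C'h$. A general H\"older function is handled by mollification.

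\emph{Proof of (iii).} By \eqref{s1} with $\beta=0$ we have $|\partial_r\sP_rf|=|\mathcal L\sP_rf|\le C\la z\ra r^{-3/2}$. With \eqref{moll}, this gives $\|\rho(t_n)-\rho(t)\|_{L^1}\le Cht^{-3/2}$ for $t_{n-1}<t\le t_n$. So (i), applied with $T+1$ in place of $T$, gives uniform convergence on $[\delta,T]$ for each $\delta>0$. It remains to show that
\begin{equation}\label{unif}
\sup\bigl\{\|\rho_n^h-\rho_0\|_{L^1}:\ h\le h_0,\ nh\le\delta\bigr\}\to0\qquad\text{as }\delta\to0 .
\end{equation}
Indeed, by (i) the same supremum bounds $\|\rho(t)-\rho_0\|_{L^1}$ for $t\le\delta$.

Suppose first that $S(\rho_0)<\infty$. By Pinsker's inequality,
\[
\tfrac18\|\rho_n^h-\rho_0\|_{L^1}^2\le\tfrac12S(\rho_n^h)+\tfrac12S(\rho_0)-S\bigl(\tfrac12(\rho_n^h+\rho_0)\bigr).
\]
As $nh\to0$ the right-hand side tends to zero, by \eqref{smalltime} and the lower semicontinuity of $S$ with respect to $W_2$. A general density $\rho_0$ is an $L^1$-limit of bounded, compactly supported probability densities. By Lemma~\ref{lem:compare}, the divergence $\D$ between two solutions of the same scheme does not increase. So \eqref{unif} holds for $\rho_0$ as well.\qed

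\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\emph{The case $V=F=0$.} All four schemes reduce to $\Phi=\theta$ and $c=c_h$. We first show that they preserve centred Gaussians.

Let $\mu$ be a centred Gaussian with covariance $\Sigma^-\ge0$. There is $\Sigma\ge hA$ such that $U:=\mathrm{Id}-hA\Sigma^{-1}$ satisfies $U\Sigma U^\top=\Sigma^-$. To see this, choose coordinates in which $hA$ is the identity and $\Sigma^-$ is diagonal. The condition then reads $\Sigma_{ii}^{1/2}-\Sigma_{ii}^{-1/2}=(\Sigma^-_{ii})^{1/2}$.

Let $\rho$ be the centred Gaussian with covariance $\Sigma$. The function $c_h(Uy,\cdot)+\log\rho$ is convex and stationary at $y$, so it is minimal at $y$. Since $S(\tilde\rho)\ge\la\log\rho,\tilde\rho\ra$ for every $\tilde\rho$, the plan $(U,\id)_\sharp\rho$ is a minimizer for $(c_h,\mu)$.

For centred Gaussian data, including $\delta_0$, the covariances of the scheme therefore satisfy
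\[
\Sigma_k=\theta\Sigma_{k-1}\theta^\top+2hA-h^2A\Sigma_k^{-1}A .
\]
Let $e$ be the unit vector in the direction $p_1$ and let $s_k=e\cdot\Sigma_ke$. By the Cauchy-Schwarz inequality, $1=(e\cdot Ae)^2\le s_k\,(Ae\cdot\Sigma_k^{-1}Ae)$. Hence $s_k\le s_{k-1}+2h-h^2/s_k$, and
\[
s_n\le s_0+2nh-\sum_{k=1}^n\frac{h^2}{s_0+2kh}.
\]
Under the exact solution, $p_1$ is Gaussian with variance $s_0+2nh$.

If $s_0=0$, then $s_n/(2nh)\le1-\log(n+1)/(4n)$. Testing with $\cos(p_1/\sqrt{2nh})$ gives
\[
\|\rho_n^h-\rho(t_n)\|_{L^1}\ge e^{-s_n/(4nh)}-e^{-1/2}\ge\frac{e^{-1/2}}8\,\frac{\log(n+1)}n\ge\frac{\log(n+1)}{14\,n}.
\]
If $s_0=1$ and $nh=1$, then $s_n\le3-h/3$. The error against $\cos p_1$ is $e^{-s_n/2}-e^{-3/2}\ge h/30$.

\emph{General $V$ and $F$.} Fix $n$. Let $\rho_k^{h,0}$ and $\rho^0(t)$ be the discrete and exact solutions for $V=F=0$, started at $\delta_0$. Then $\rho_k^h$ and $\rho_k^{h,0}$ arise from minimizers for $(g,\rho^h_{k-1})$ and $(g^0,\rho_{k-1}^{h,0})$, where
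\[
g(z,y)=c(\Phi(z),y)+F(y)-F(\Phi(z)),\qquad g^0(z,y)=c_h(\theta z,y).
\]
By \eqref{c-ch} and $|w(z)|_h\le Ch\la z\ra$,
\[
|g-g^0|\le C\sqrt h\,\bigl(\la z\ra^2+\min\{c_h(\Phi(z),y),c_h(\theta z,y)\}\bigr).
\]
Lemmas~\ref{lem:compare} and~\ref{lem:energy} give $\D(\rho_n^h,\rho_n^{h,0})\le Cn\sqrt h\log(1/h)$. The Girsanov estimate of Section~\ref{sec:backward} gives $\|\rho(t_n)-\rho^0(t_n)\|_{L^1}\le C\sqrt{nh}$. Both bounds vanish as $h\to0$, so \eqref{lower} follows from the case $V=F=0$.\qed

\end{document}
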